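\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Asp}{A_{\mathrm{sparse}}}
\newcommand{\Git}{\mathcal{G}_{\mathrm{it}}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The Muckenhoupt and Rubio de Francia theorems]{The Muckenhoupt and Rubio de Francia theorems in Banach function spaces}
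\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Banach function spaces $X$ in which two basic theorems of $A_p$ theory hold. First, we give a necessary and sufficient condition on $X$ for the Muckenhoupt condition of $X_w$ to imply the boundedness of all Calder\'on-Zygmund operators on $X_w$, for every weight $w$. Second, we characterize the spaces from which Rubio de Francia extrapolation can be started. In a rearrangement-invariant space either theorem forces the Boyd indices to coincide. This disproves a conjecture of Nieraeth on weighted Musielak-Orlicz spaces.
\end{abstract}

\keywords{Banach function space, Muckenhoupt condition, extrapolation, sparse operators, Boyd indices}
\subjclass[2020]{Primary: 42B25; Secondary: 42B20, 46E30}

\maketitle

\section{Introduction}
\subsection{Sufficiency of the Muckenhoupt condition}
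The subject of this paper is the following problem.
\begin{equation}\tag{P}\label{P}
\begin{array}{c}
\text{\emph{For which spaces $X$ does the Muckenhoupt condition of $X_w$ imply, for every}}\\
\text{\emph{weight $w$, that all Calder\'on-Zygmund operators are bounded on $X_w$?}}
\end{array}
\end{equation}
By a \emph{space} we mean a Banach function space over $\R^d$ with the Fatou property, and $X'$ is its K\"othe dual. Weights act as multipliers, so that $\|f\|_{X_w}:=\|fw\|_X$ and $(X_w)'=(X')_{1/w}$. As in \cite{Ni26}, the Muckenhoupt condition $X\in A$ means that
\[
[X]_A:=\sup_Q|Q|^{-1}\|\ind_Q\|_X\|\ind_Q\|_{X'}<\infty,
\]
and $w\in A_p$ means that $[w]_p:=[L^p_w]_A<\infty$. The theorems of Muckenhoupt, Hunt-Muckenhoupt-Wheeden, and Coifman-Fefferman \cite{Mu72,HMW73,CF74} say that $L^p$, $1<p<\infty$, is a solution of \eqref{P}.

A collection $\mc S$ of cubes is \emph{$\eta$-sparse} if its members $Q$ contain pairwise disjoint sets of measure at least $\eta|Q|$, and \emph{sparse} if $\eta=\frac12$. We put $A_{\mc S}f:=\sum_{Q\in\mc S}\av{f}_Q\ind_Q$, where $\av f_Q$ is the average of $|f|$ over $Q$. We write $X\in\Asp$ if the supremum $[X]_{\Asp}$ of $\|A_{\mc S}\|_{X\to X}$ over all sparse $\mc S$ is finite. Let $M$ denote the Hardy-Littlewood maximal operator.

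\begin{theorem}[\cite{Ru18}, {\cite[Theorems~1.2 and~3.15]{Ni26}}, \cite{Le26}]\label{thm:known}
For a space $X$ the following are equivalent:
\begin{enumerate}[(i)]
\item every Calder\'on-Zygmund operator is bounded from $X\cap L^\infty_c$, with the norm of $X$, to $X$;
\item $M:X\to X$ and $M:X'\to X'$;
\item $X\in\Asp$.
\end{enumerate}
In this case $[X]_A\leq[X]_{\Asp}=[X']_{\Asp}$, and both norms of $M$ are at most $C_d[X]_{\Asp}$. If $X$ is $s$-concave for some $s<\infty$, then $M:X\to X$ alone implies (i)--(iii).
\end{theorem}

The last assertion is Lerner's recent proof \cite{Le26} of the duality conjecture of \cite{Ni26}. Thus \eqref{P} asks when $A$ and $\Asp$ agree on the family $(X_w)_w$. If they do, and not vacuously, then the family has a member in $\Asp$, which we may take as $X$. We therefore assume that $X\in\Asp$.

Problem \eqref{P} has been studied one scale of spaces at a time. Variable Lebesgue spaces with a globally $\log$-H\"older continuous exponent and $1<p_-\leq p_+<\infty$ are solutions \cite{CDH11,CFN12}. For rough exponents, boundedness is characterized in \cite{GOR26} by the Muckenhoupt condition together with a second condition. Partial results are known for rearrangement-invariant spaces \cite{Ka02} and Lorentz spaces \cite{WZ26}, and further cases are posed as problems in \cite[Section~5]{Ni26}. In general spaces, the available tool is Berezhnoi's property $\mc G$ \cite{Be99}. In terms of the local norms
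\[
\|f\|_{X_Q}:=\frac{\|f\ind_Q\|_X}{\|\ind_Q\|_X},
\]
it says that $\|\sum_Qf\ind_Q\|_X\eqsim\|\sum_Q\|f\|_{X_Q}\ind_Q\|_X$ for pairwise disjoint cubes \cite[Theorem~C]{Ni26}. It is a sufficient condition for $A$ to imply a weak-type bound for $M$.

The exact answer to \eqref{P} is a variant of $\mc G$ in which the cubes may be nested and the local norm is enlarged. Let
\[
M_Xf:=\sup_Q\|f\|_{X_Q}\ind_Q,\qquad
\|f\|_{X_Q,\varepsilon}:=\Big\|\sum_{k=0}^\infty\varepsilon^kM_X^k(f\ind_Q)\Big\|_{X_Q},\quad 0<\varepsilon<1,
\]
where $M_X^k$ is the $k$-th iterate and $M_X^0f:=|f|$. We write $W\in A_1(X)$ if $W$ is a weight with $M_XW\leq KW$ a.e. for some $K$.

\begin{definition}
We write $X\in\Git$ if for every $0<\varepsilon<1$ there is a $C>0$ such that
\[
\Big\|\sum_{Q\in\mc S}f_Q\Big\|_X\leq C\Big\|\sum_{Q\in\mc S}\|f_Q\|_{X_Q,\varepsilon}\ind_Q\Big\|_X
\]
for all finite sparse collections $\mc S$ and all functions $f_Q$ supported in $Q$.
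\end{definition}

\begin{TheoremLetter}\label{thm:A}
Let $X\in\Asp$ be a space. The following are equivalent:
\begin{enumerate}[(i)]
\item for every weight $w$, $X_w\in A$ implies $X_w\in\Asp$;
\item there is an increasing function $\Theta$ such that $[X_w]_{\Asp}\leq\Theta([X_w]_A)$ whenever $X_w\in A$;
\item $X_w\in\Asp$ whenever $w\in A_1(X)$ or $w^{-1}\in A_1(X')$;
\item $X\in\Git$ and $X'\in\Git$.
\end{enumerate}
\end{TheoremLetter}

No convexity, concavity, or order-continuity is assumed, and (i) is purely qualitative. The difficulty lies in the necessity of (iv). A failure of $\Git$ yields a separate weight on each cube, and these must be assembled into one weight that satisfies the Muckenhoupt condition on all cubes. On large cubes this appears to require the very estimate that fails. We avoid this by assembling only the parts of the weights above a critical height.

The iterates of $M_X$ can be hard to compute. In Proposition~\ref{prop:subcube} we extract from $\Git$ a necessary condition involving only indicator functions of cubes.

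\subsection{Extrapolation from a Banach function space}
Rubio de Francia's theorem \cite{RdF84} transfers weighted estimates from one space $L^p$ to all the others. It has been extended to very general \emph{target} spaces \cite{CMP11,CW17,CMM22,Ni23}, while the initial estimate in these extensions is on weighted Lebesgue spaces. Our second problem is the following.
\begin{equation}\tag{Q}\label{Q}
\text{\emph{Which spaces $X$ can replace $L^p$ in the hypothesis of the extrapolation theorem?}}
\end{equation}
We use the self-dual formulation with triples of functions, as in \cite{Ni19}. For $0<\theta<1$ we set $\|f\|_{X^\theta}:=\||f|^{1/\theta}\|_X^\theta$, so that $(L^p)^\theta=L^{p/\theta}$.

\begin{TheoremLetter}\label{thm:B}
Let $X\in\Asp$ be a space. The following are equivalent:
\begin{enumerate}[(i)]
\item For every increasing function $\Theta$ there is an increasing function $\widetilde\Theta$ with the following property. If $f,g,h$ satisfy
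\[
\|h\|_{L^1}\leq\Theta([X_w]_{\Asp})\|f\|_{X_w}\|g\|_{(X_w)'}
\]
for all weights $w$ with $X_w\in\Asp$, then
\[
\|h\|_{L^1}\leq\widetilde\Theta([v]_2)\|f\|_{L^2_v}\|g\|_{L^2_{1/v}}\quad\text{for all }v\in A_2.
\]
\item For every $K\geq1$ there is a $C\geq1$ such that for every space $Y$ with $[Y]_{\Asp}\leq K$ and all nonzero $f\in Y$, $g\in Y'$ there is a weight $w$ with
\[
[X_w]_{\Asp}\leq C,\qquad\|f\|_{X_w}\leq C\|f\|_Y,\qquad\|g\|_{(X_w)'}\leq C\|g\|_{Y'}.
\]
\item $M_X:X^\theta\to X^\theta$ and $M_{X'}:(X')^\theta\to(X')^\theta$ for all $0<\theta<1$.
\end{enumerate}
In this case, for every weight $w$,
\begin{equation}\label{eq:open}
X_w\in\Asp\quad\Longleftrightarrow\quad X_{w^r}\in A\text{ for some }r>1.
\end{equation}
\end{TheoremLetter}

Suppose (iii) holds and an operator $T$ satisfies $\|T\|_{X_w\to X_w}\leq\Theta([X_w]_A)$ whenever $X_w\in A$. Then (ii) shows that $T$ is bounded on every space $Y\in\Asp$, and in particular on $L^p_v$ for all $1<p<\infty$ and $v\in A_p$. Our proof of the necessity of (iii) does use the formulation with triples.

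Operators of the type $M_X$ appear in \cite{Pe95,MP12}, and their use in the proof of \eqref{eq:open} follows \cite{Pe95,CDH11}. To prove (ii), we construct Lozanovskii factorizations of one function in $X$ and in $Y$ whose four factors are regular at the same time. Related constructions are Rutsky's fixed point arguments \cite{Ru11} and the compatible densities of \cite{GOR26}.

\subsection{Rearrangement-invariant spaces}
A rearrangement-invariant space is in $\Asp$ precisely when its Boyd indices satisfy $1<p_X\leq q_X<\infty$, see \cite[Chapter~3]{BS88}. For singular integrals on such spaces, the condition $w\in A_{p_X}\cap A_{q_X}$ is known to be sufficient and $X_w\in A$ to be necessary, see \cite{Ka02}. We write $\varphi$ for the fundamental function of $X$.

\begin{TheoremLetter}\label{thm:C}
Let $X$ be a rearrangement-invariant space with $1<p_X\leq q_X<\infty$.
\begin{enumerate}[(a)]
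\item If $p_X<q_X$, then the statements of Theorems~\ref{thm:A} and~\ref{thm:B} all fail. In particular, there is a weight $w$ with $X_w\in A$ and $X_w\notin\Asp$.
\item If $p_X=q_X=p$, then the statements of Theorem~\ref{thm:B} hold, and $X_w\in\Asp$ if and only if $w\in A_p$.
\item Suppose $p_X=q_X=p$, that $X$ is $r$-convex and $s$-concave for some $1<r\leq s<\infty$, and that $\varphi$ is equivalent to a function that is regularly varying at $0$ and at $\infty$. Then the statements of Theorem~\ref{thm:A} hold, and $X_w\in A$ if and only if $w\in A_p$.
\end{enumerate}
\end{TheoremLetter}

Part (a) disproves \cite[Conjecture~5.14]{Ni26}, and its proof answers \cite[Question~5.15]{Ni26} in the negative. Part (c) shows that $M:L^{p,q}_w\to L^{p,q}_w$ if and only if $w\in A_p$, for all $1<p,q<\infty$. For $q\neq p$ this characterization is listed as open in \cite{WZ26}.

\subsection{Organization}
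\begin{itemize}
\item Section~\ref{sec:prelim} collects consequences of the condition $\Asp$ and introduces a localization of $A_1(X)$ weights.
\item Section~\ref{sec:muck} contains the gluing construction and the proof of Theorem~\ref{thm:A}.
\item Section~\ref{sec:extra} contains a two-weight bump estimate and the proof of Theorem~\ref{thm:B}.
\item In Section~\ref{sec:examples} we prove Theorem~\ref{thm:C} and treat Orlicz, Lorentz, mixed-norm, and variable Lebesgue spaces.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Cubes are open and axis-parallel, $\ell(Q)$ is the side length of $Q$, and $cQ$ is the concentric dilate. Infima of functions are essential infima. We write
\[
\av f_{r,Q}:=\av{|f|^r}_Q^{1/r},\qquad\av w_{0,Q}:=\exp\Big(\frac1{|Q|}\int_Q\log w\Big).
\]
Coefficients $\lambda_Q$ are nonnegative, and only finitely many are nonzero. In Sections~\ref{sec:prelim}--\ref{sec:extra}, $X\in\Asp$ is a fixed space, and implicit constants may depend on $d$ and $X$.

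\subsection{Banach function spaces}
Every space $Z$ satisfies $Z''=Z$, Fatou's lemma, and H\"older's inequality $\||f|^{1-\theta}|g|^\theta\|_Z\leq\|f\|_Z^{1-\theta}\|g\|_Z^\theta$. We also use three standard tools.
\begin{itemize}
\item \emph{Lozanovskii's theorem} \cite{Lo69}: every $0\leq U\in L^1$ with $\|U\|_{L^1}\leq1$ factors as $U=fg$ with $f,g\geq0$ and $\|f\|_Z,\|g\|_{Z'}\leq2$.
\item \emph{The Rubio de Francia algorithm}: if $S\in\{M,M_X,M_{X'}\}$ is bounded on $Z$ and $0\neq f\in Z$, then $F:=\sum_{k\geq0}(2\|S\|)^{-k}S^kf$ is a weight with $F\geq|f|$, $\|F\|_Z\leq2\|f\|_Z$, and $SF\leq2\|S\|F$.
\item \emph{Mazur's lemma}: a bounded sequence in $L^q_{\mathrm{loc}}$, $1<q<\infty$, has a weakly convergent subsequence. Its limit is also the limit, in $L^q_{\mathrm{loc}}$ and a.e., of convex combinations of the tails of the sequence.
\end{itemize}

\subsection{The sparse Muckenhoupt condition}
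The next lemma is a form of the known self-improvement of $\Asp$, cf.\ \cite[Theorem~3.13]{Ni26}.

\begin{lemma}\label{lem:basic}
Let $Z\in\Asp$ be a space. There is a $\rho\in(1,2]$ such that the following hold with $\delta:=1/\rho'$. Both $\rho$ and the implicit constants depend only on $d$ and an upper bound for $[Z]_{\Asp}$.
\begin{enumerate}[(a)]
\item $\av f_{\rho,Q}\lesssim\|f\|_{Z_Q}\lesssim\av f_{\rho',Q}$, and $\|\ind_{cQ}\|_Z\lesssim c^d\|\ind_Q\|_Z$ for $c\geq1$.
\item Let $\mc S$ be $\eta$-sparse. Then $\|A_{\mc S}\|_{Z\to Z}\lesssim\eta^{-1}$. If $E_Q,F_Q\subseteq Q$ satisfy $|E_Q|\leq\tau|Q|$ and $|F_Q|\geq\sigma|Q|$, then
\[
\Big\|\sum_{Q\in\mc S}\lambda_Q\ind_{E_Q}\Big\|_Z\lesssim\frac{\tau^\delta}{\sigma\eta}\Big\|\sum_{Q\in\mc S}\lambda_Q\ind_{F_Q}\Big\|_Z.
\]
\item If $\av h_Q\av{h^{-1}}_Q\leq L$ for all $Q$ and $0\leq t\leq\delta$, then $[Z_{h^t}]_{\Asp}\lesssim L$.
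\end{enumerate}
\end{lemma}

\begin{proof}
Majorize $f\in Z$ and $g\in Z'$ by $A_1$ weights $F$ and $G$ using the Rubio de Francia algorithm. The reverse H\"older inequality gives a $\rho$ for which $\av f_{\rho,Q}\lesssim\inf_QF$ and $\av g_{\rho,Q}\lesssim\inf_QG$. Applied to $f\ind_Q$, this proves the first inequality in (a), and the second follows by duality. The third follows from $\ind_{cQ}\leq c^dM\ind_Q$. Moreover,
\begin{equation}\label{eq:form}
\sum_{Q\in\mc S}\av f_{\rho,Q}\av g_{\rho,Q}|Q|\lesssim\eta^{-1}\int FG\lesssim\eta^{-1}\|f\|_Z\|g\|_{Z'}.
\end{equation}
This bounds $A_{\mc S}$. For the rest of (b), use \eqref{eq:form} with $f=\sum_Q\lambda_Q\ind_{F_Q}$, noting that $\lambda_Q\leq\sigma^{-1}\av f_Q$ and $\int_{E_Q}|g|\leq\tau^\delta\av g_{\rho,Q}|Q|$. For (c), H\"older's inequality gives $\av{fh^{-t}}_Q\av{gh^t}_Q\leq L^t\av f_{\rho,Q}\av g_{\rho,Q}$, so \eqref{eq:form} applies again.
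\end{proof}

Suppose $[X_w]_A\leq K$. Since $\int_Qw^{-1}\leq\|\ind_Q\|_X\|w^{-1}\ind_Q\|_{X'}$, we have
\begin{equation}\label{eq:RH}
\|w\|_{X_Q}\leq K\av{w^{-1}}_Q^{-1}\leq K\av w_{0,Q}\leq K\av w_Q.
\end{equation}
The same holds for $w^{-1}$ and $X'$. In particular, $\av w_Q\av{w^{-1}}_Q\lesssim K$.

\subsection{The class \texorpdfstring{$A_1(X)$}{A1(X)}}
We let $[W]_{A_1(X)}$ denote the least $K$ with $M_XW\leq KW$. Equivalently, it is the least $K$ with $\|W\|_{X_Q}\leq K\inf_QW$ for all $Q$. For such $W$ we have $W\in A_1$ and $[X_W]_A\leq K[X]_A$. Moreover, $[\max(W,c)]_{A_1(X)}\leq K+1$ for every constant $c$.

\begin{lemma}\label{lem:local}
Let $Q$ be a cube, and let $w$ be a locally integrable weight with $\|w\|_{X_P}\leq K\av w_P$ for all cubes $P\subseteq Q$, where $K\geq1$. Then $G:=M(w\ind_Q)+\av w_Q$ satisfies
\[
[G]_{A_1(X)}\lesssim K,\qquad\|G\|_{X_Q}\lesssim K\av w_Q,\qquad G\leq(2^d+1)\av w_Q\ \text{ outside }2Q.
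\]
\end{lemma}

\begin{proof}
The last bound is clear, and the second follows from $M:X\to X$. On a cube $R$ we have $G\lesssim M(w\ind_{Q\cap3R})+\inf_RG$. If $Q\cap3R\neq\emptyset$, choose a cube $P$ with $Q\cap3R\subseteq P\subseteq Q$ and $\ell(P)=\min\{\ell(Q),3\ell(R)\}$. Then $P\subseteq9R$. Also $\av w_P\lesssim\inf_RG$, because either $P=Q$ or $|P|\eqsim|9R|$. Hence
\[
\|M(w\ind_{Q\cap3R})\|_X\lesssim K\av w_P\|\ind_P\|_X\lesssim K\inf_RG\,\|\ind_R\|_X.\qedhere
\]
\end{proof}

\section{Sufficiency of the Muckenhoupt condition}\label{sec:muck}
\subsection{Gluing weights}
\begin{definition}
A \emph{$K$-system} over a collection of cubes $\mc S$ is a family $(W_Q)_{Q\in\mc S}$ of bounded weights with $W_Q\geq1$, $W_Q=1$ outside $Q$, and $[W_Q]_{A_1(X)}\leq K$.
\end{definition}

In a $K$-system we have
\begin{equation}\label{eq:onecube}
\av{W_Q}_Q\lesssim\|W_Q\|_{X_Q}\lesssim\|W_Q\|_{X_{2Q}}\leq K.
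\end{equation}

\begin{lemma}\label{lem:glue}
Let $(W_Q)$ be a $K$-system over an $\eta$-sparse collection $\mc S$. Suppose that for all coefficients
\begin{equation}\label{eq:gluehyp}
\Big\|\sum_{Q\in\mc S}\lambda_Q(W_Q-1)\Big\|_X\leq\Big\|\sum_{Q\in\mc S}\lambda_Q\ind_Q\Big\|_X.
\end{equation}
Then there is a $U\in A_1(X)$ such that $U\gtrsim_{K,\eta}\av U_QW_Q$ on $Q$ for every $Q\in\mc S$.
\end{lemma}

\begin{proof}
Implicit constants may depend on $K$ and $\eta$. We first assume that $\mc S$ is finite. Choose $\ind_{2Q}\leq\chi_Q\leq\ind_{3Q}$ with Lipschitz constant $2/\ell(Q)$ for the supremum norm on $\R^d$. Put $V_Q:=\kappa\chi_QW_Q$, where $0<\kappa\leq1$ will be fixed below. Starting from the largest cubes, define
\[
U^t:=1+\sum_{\substack{P\in\mc S\\ \ell(P)\geq t}}c_PV_P,\qquad c_Q:=\inf_{4Q}U^{2\ell(Q)},\qquad U:=1+\sum_{P\in\mc S}c_PV_P.
\]

\emph{Step 1: large cubes.} We claim that, uniformly in $\kappa$,
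\begin{equation}\label{eq:large}
\|U^t\|_{X_R}\lesssim\inf_RU^t\quad\text{if }\ell(R)\leq13t.
\end{equation}
First let $\ell(R)\leq t/2$. Consider $P\in\mc S$ with $\ell(P)\geq t$ and $3P\cap R\neq\emptyset$. Then $R\subseteq4P$, so $c_P\leq\inf_RU^t$. If $R$ meets $P$, then $R\subseteq2P$ and $V_P=\kappa W_P$ on $R$. Otherwise $V_P=\kappa\chi_P$ on $R$. In both cases
\[
\|V_P\|_{X_R}\leq K\inf_RV_P+2\ell(R)/\ell(P).
\]
By sparseness there are boundedly many such $P$ in each dyadic range of side lengths. Therefore $\sum_P\ell(R)/\ell(P)\lesssim1$, and
\[
\|U^t\|_{X_R}\leq K\Big(1+\sum_Pc_P\inf_RV_P\Big)+2\sum_Pc_P\frac{\ell(R)}{\ell(P)}\lesssim\inf_RU^t.
\]
It follows that if two cubes $R_1,R_2$ of side $t/2$ share at least half of their measure, then
\[
\inf_{R_2}U^t\leq2\av{U^t}_{R_1}\lesssim\inf_{R_1}U^t.
\]
A cube with side between $t/2$ and $13t$ is the union of boundedly many cubes of side $t/2$ connected through such overlaps. This proves \eqref{eq:large}.

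\emph{Step 2: small cubes.} Fix any cube $R$ and set $t:=2\ell(R)$,
\[
\mc I:=\{Q\in\mc S:\ell(Q)<t,\ 10Q\cap R\neq\emptyset\},\qquad S:=\sum_{Q\in\mc I}c_QV_Q.
\]
Then $U\leq U^t+S$ on $R$, and every $Q\in\mc I$ lies in $25R$. Let $Q\in\mc I$. If $P\in\mc S$ satisfies $2\ell(Q)\leq\ell(P)<t$ and $3P\cap Q\neq\emptyset$, then $10Q\subseteq10P$, so $P\in\mc I$. Hence $c_Q\leq U^{2\ell(Q)}\leq U^t+S$ a.e. on $Q$, which gives
\[
\sum_{Q\in\mc I}c_Q\ind_Q\leq A_{\mc I}(U^t\ind_{25R}+S).
\]
Now $V_Q\leq\kappa(\ind_{3Q}+W_Q-1)$. We apply Lemma~\ref{lem:basic}(b) to the cubes $3Q$ and use \eqref{eq:gluehyp} to get
\[
\|S\|_X\lesssim\kappa\Big\|\sum_{Q\in\mc I}c_Q\ind_Q\Big\|_X\lesssim\kappa\big(\|U^t\ind_{25R}\|_X+\|S\|_X\big).
\]
The constants do not depend on $\kappa$, and $\|S\|_X<\infty$. Fixing $\kappa\eqsim1$ small enough, we obtain $\|S\|_X\leq\|U^t\ind_{25R}\|_X$. By \eqref{eq:large},
\[
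\|U\|_{X_R}\lesssim\|U^t\|_{X_{25R}}\lesssim\inf_{25R}U^{2\ell(R)}.
\]
Thus $[U]_{A_1(X)}\lesssim1$. For $R=Q\in\mc S$ the same estimate gives $\av U_Q\lesssim c_Q$. Since $U\geq\kappa c_QW_Q$ on $Q$, the finite case is proved.

\emph{Step 3: infinite collections.} A sparse collection is countable. Exhaust $\mc S$ by finite collections, and normalize the resulting weights $U_n$ by $\av{U_n}_{Q_0}=1$ for a fixed cube $Q_0$. For $R\supseteq Q_0$ we have $\av{U_n}_{\rho,R}\lesssim\inf_RU_n\leq1$. By Mazur's lemma, convex combinations of tails converge in $L^\rho_{\mathrm{loc}}$ and a.e. to some $U$ with $\av U_{Q_0}=1$. The inequalities $\|U_n\|_{X_R}\lesssim U_n$ on $R$ and $U_n\gtrsim\av{U_n}_QW_Q$ on $Q$ pass to convex combinations, and by Fatou's lemma to the limit. The first of them also shows that $U>0$ a.e.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:boot}
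Suppose that $X_W\in\Asp$ for every $W\in A_1(X)$. Then for all $K$ and $\eta$ there is a $B$ such that every $K$-system over a finite $\eta$-sparse collection $\mc S$ satisfies
\begin{equation}\label{eq:system}
\Big\|\sum_{Q\in\mc S}\lambda_QW_Q\ind_Q\Big\|_X\leq B\Big\|\sum_{Q\in\mc S}\lambda_Q\ind_Q\Big\|_X.
\end{equation}
\end{proposition}

\begin{proof}
Write $B(\mc S)$ for the best constant in \eqref{eq:system} for a given system. It is finite, it is subadditive under splitting of $\mc S$, and by \eqref{eq:onecube} it is $\lesssim K$ for a single cube. Assume that these constants are unbounded.

\emph{Step 1: bad systems with a sparse union.} We choose $K$-systems over finite $\eta$-sparse collections $\mc S_j$, $j\geq1$, with
\begin{equation}\label{eq:bad}
B(\mc S_j)\geq2^{j^2+1},
\end{equation}
such that the $\mc S_j$ have no cubes in common and their union is $\eta/2$-sparse.

Take any $\mc S_1$ satisfying \eqref{eq:bad}. For $j\geq2$, let $\Omega_j$ be a cube containing all cubes chosen so far, and let $m_j$ be $2^{-j-2}\eta$ times the least of their measures. Call a cube that meets $\Omega_j$ \emph{small} if $|Q|\leq m_j$, and \emph{medium} if $m_j<|Q|<4|\Omega_j|/\eta$.

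In an $\eta$-sparse collection, the number of medium cubes and the total measure of the small cubes are bounded independently of the collection. So every system splits into a bounded number of parts of three kinds: single medium cubes, collections of small cubes of total measure at most $2m_j$, and one part without small or medium cubes. Starting from a system with a sufficiently large constant, we find a part $\mc S_j$ of the second or third kind that satisfies \eqref{eq:bad}. It contains none of the earlier cubes, since those are medium.

Now take the disjoint subsets witnessing the sparseness of $\mc S_j$. From the subset of $Q\in\mc S_j$ remove $\Omega_j$, unless $j=1$ or $Q$ is small. Also remove the small cubes of every $\mc S_i$ with $i>j$. The resulting sets are pairwise disjoint across all $j$. Each has lost measure at most $\frac\eta4|Q|+\sum_{i>j}2m_i\leq\frac\eta2|Q|$, so the union is $\eta/2$-sparse.

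\emph{Step 2: the critical height.} For $\Lambda\geq1$ let $\beta_j(\Lambda)$ be the best constant in
\[
\Big\|\sum_{Q\in\mc S_j}\lambda_QW_Q\ind_{\{W_Q>\Lambda\}}\Big\|_X\leq\beta_j(\Lambda)\Big\|\sum_{Q\in\mc S_j}\lambda_Q\ind_Q\Big\|_X.
\]
It vanishes for large $\Lambda$. Let $\Lambda_j$ be the least element of $\{1,2,4,\ldots\}$ with $\beta_j(\Lambda_j)\leq2^{-j}\Lambda_j$. Since $B(\mc S_j)\leq\Lambda_j+\beta_j(\Lambda_j)\leq2\Lambda_j$, \eqref{eq:bad} and minimality give
\begin{equation}\label{eq:critical}
\Lambda_j\geq2^{j^2},\qquad\beta_j(\Lambda_j/2)>2^{-j-1}\Lambda_j.
\end{equation}
The weights $\max(W_Q/\Lambda_j,1)$, $Q\in\mc S_j$, form a $(K+1)$-system over $\bigcup_j\mc S_j$. This system satisfies \eqref{eq:gluehyp}, because $\sum_j\beta_j(\Lambda_j)/\Lambda_j\leq1$. Lemma~\ref{lem:glue} therefore yields a single $U\in A_1(X)$ with
\[
W_Q\lesssim\Lambda_j\,U/\av U_Q\quad\text{on }Q,\qquad Q\in\mc S_j,\ j\geq1.
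\]

\emph{Step 3: the contradiction.} By hypothesis $X_U\in\Asp$. For $Q\in\mc S_j$ let
\[
E_Q:=\{W_Q>\Lambda_j/2\}\subseteq Q,\qquad F_Q:=\{x\in Q:U(x)\leq2\av U_Q\}.
\]
Then $|E_Q|\lesssim|Q|/\Lambda_j$ by \eqref{eq:onecube}, and $|F_Q|\geq\frac12|Q|$. Lemma~\ref{lem:basic}(b) for $Z=X_U$ gives a $\delta>0$ and constants independent of $j$ such that
\begin{align*}
\Big\|\sum_{Q\in\mc S_j}\lambda_QW_Q\ind_{E_Q}\Big\|_X
&\lesssim\Lambda_j\Big\|\sum_{Q\in\mc S_j}\frac{\lambda_Q}{\av U_Q}\ind_{E_Q}\Big\|_{X_U}
\lesssim\Lambda_j^{1-\delta}\Big\|\sum_{Q\in\mc S_j}\frac{\lambda_Q}{\av U_Q}\ind_{F_Q}\Big\|_{X_U}\\
&\leq2\Lambda_j^{1-\delta}\Big\|\sum_{Q\in\mc S_j}\lambda_Q\ind_Q\Big\|_X.
\end{align*}
Thus $\beta_j(\Lambda_j/2)\lesssim\Lambda_j^{1-\delta}$. With \eqref{eq:critical} this gives $2^{\delta j^2}\lesssim2^j$, which is false for large $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
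\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii) are clear.

For (iii)$\Rightarrow$(iv), note that (iii) is symmetric in $X$ and $X'$, so it suffices to show that $X\in\Git$. Fix $\varepsilon$. By the Fatou property we may assume that each $f_Q$ is bounded and nonzero. Then
\[
w_Q:=\sum_{k\geq0}\varepsilon^kM_X^kf_Q
\]
is a bounded weight with $M_Xw_Q\leq\varepsilon^{-1}w_Q$. Let $G_Q$ be the weight that Lemma~\ref{lem:local} associates with $w_Q$ and $Q$, and put
\[
W_{2Q}:=\max\Big(\frac{G_Q}{(2^d+1)\av{w_Q}_Q},1\Big).
\]
These weights form a $K$-system, with $K\lesssim\varepsilon^{-1}$, over the $2^{-d-1}$-sparse collection $\{2Q:Q\in\mc S\}$. Moreover, $|f_Q|\lesssim\av{w_Q}_QW_{2Q}\ind_{2Q}$. By Proposition~\ref{prop:boot} and Lemma~\ref{lem:basic},
\[
\Big\|\sum_{Q\in\mc S}f_Q\Big\|_X\lesssim_\varepsilon\Big\|\sum_{Q\in\mc S}\av{w_Q}_Q\ind_{2Q}\Big\|_X\lesssim\Big\|\sum_{Q\in\mc S}\|w_Q\|_{X_Q}\ind_Q\Big\|_X.
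\]
Since $\|w_Q\|_{X_Q}=\|f_Q\|_{X_Q,\varepsilon}$, we have $X\in\Git$.

For (iv)$\Rightarrow$(ii), let $[X_w]_A\leq K$. By \eqref{eq:RH}, Lemma~\ref{lem:local} applies to $w$ on every cube $Q$. It gives $G\geq w\ind_Q$ with $M_X^kG\leq(CK)^kG$, where $C\geq1$ depends only on $d$ and $X$. Hence, for $\varepsilon=(2CK)^{-1}$,
\[
\|w\|_{X_Q,\varepsilon}\leq2\|G\|_{X_Q}\lesssim K\av w_Q.
\]
The same argument applies to $w^{-1}$ and $X'$. So (iv) gives, for sparse $\mc S$,
\begin{align*}
\Big\|w\sum_{Q\in\mc S}\lambda_Q\ind_Q\Big\|_X&\lesssim_K\Big\|\sum_{Q\in\mc S}\lambda_Q\av w_Q\ind_Q\Big\|_X,\\
\Big\|w^{-1}\sum_{Q\in\mc S}\lambda_Q\ind_Q\Big\|_{X'}&\lesssim_K\Big\|\sum_{Q\in\mc S}\lambda_Q\av{w^{-1}}_Q\ind_Q\Big\|_{X'}.
\end{align*}
By the Fatou property it suffices to bound $A_{\mc S}$ for finite $\mc S$. For $f\in X_w$, we use the first inequality, then duality, then the second inequality:
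\begin{align*}
\|A_{\mc S}f\|_{X_w}
&\lesssim_K\sup_{\|g\|_{X'}=1}\sum_{Q\in\mc S}\av f_Q\av w_Q\av g_Q|Q|\\
&\leq\|f\|_{X_w}\sup_{\|g\|_{X'}=1}\Big\|w^{-1}\sum_{Q\in\mc S}\av w_Q\av g_Q\ind_Q\Big\|_{X'}\\
&\lesssim_K\|f\|_{X_w}\sup_{\|g\|_{X'}=1}\Big\|\sum_{Q\in\mc S}\av w_Q\av{w^{-1}}_Q\av g_Q\ind_Q\Big\|_{X'}.
\end{align*}
The last supremum is $\lesssim K$, since $\av w_Q\av{w^{-1}}_Q\lesssim K$ and $X'\in\Asp$.
\end{proof}

\section{Extrapolation}\label{sec:extra}
\subsection{Power bumps}
For $X=L^p$, part (b) below is the sparse form of Neugebauer's theorem \cite{Ne83}.

\begin{proposition}\label{prop:bump}
Assume Theorem~\ref{thm:B}(iii), and let $r>1$.
\begin{enumerate}[(a)]
\item For every finite collection of cubes and all $f_Q$ supported in $Q$,
\[
\Big\|\sum_Qf_Q\Big\|_X\lesssim_r\Big\|\sum_Q\||f_Q|^r\|_{X_Q}^{1/r}\ind_Q\Big\|_X.
\]
The same holds for $X'$.
\item If weights $u,v$ satisfy $\|v^r\|_{X_Q}\|u^{-r}\|_{X'_Q}\leq K^r$ for all $Q$, then $\|A_{\mc S}\|_{X_u\to X_v}\lesssim_rK$ for all sparse $\mc S$.
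\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\theta<1$ so close to $1$ that $s:=(1-\theta/r)r'\leq\theta\rho$, with $\rho$ as in Lemma~\ref{lem:basic}. For $f,g\geq0$ we have $\av{f^rg^\theta}_Q\lesssim\|f^r\|_{X_Q}\|g^\theta\|_{X'_Q}$, because $X\in A$. By Lemma~\ref{lem:basic}(a) we also have $\av{g^s}_Q^{1/r'}\lesssim\|g^\theta\|_{X'_Q}^{1/\theta-1/r}$. Therefore
\begin{equation}\label{eq:holder}
\av{fg}_Q\leq\av{f^rg^\theta}_Q^{1/r}\av{g^s}_Q^{1/r'}\lesssim\|f^r\|_{X_Q}^{1/r}\,\inf_QM_{X'}(g^\theta)^{1/\theta}.
\end{equation}
The same holds with $X$ and $X'$ interchanged. By assumption, $\|M_{X'}(g^\theta)^{1/\theta}\|_{X'}\lesssim\|g\|_{X'}$, and similarly for $X$. Now (a) follows by pairing with $g\in X'$. For (b), \eqref{eq:holder} and sparseness give
\[
\sum_{Q\in\mc S}\av{fu^{-1}}_Q\av{gv}_Q|Q|\lesssim K\int M_X(f^\theta)^{1/\theta}M_{X'}(g^\theta)^{1/\theta}\lesssim K\|f\|_X\|g\|_{X'}.\qedhere
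\]
\end{proof}

Part (b) with $u=v=w$ proves the implication $\Leftarrow$ in \eqref{eq:open}. The implication $\Rightarrow$ follows from Lemma~\ref{lem:basic}(c) with $Z=X_w$ and $h=w$.

\subsection{Proof of Theorem \ref{thm:B}}
The implication (ii)$\Rightarrow$(i) follows by taking $Y=L^2_v$, since $[L^2_v]_{\Asp}$ is bounded in terms of $[v]_2$. We prove the other two implications separately.

\begin{proof}[Proof of (iii)$\Rightarrow$(ii)]
Constants may depend on $K$. Normalize $\|f\|_Y=\|g\|_{Y'}=1$. Let $\delta\leq\frac12$ be given by Lemma~\ref{lem:basic} for $Y$ and $Y'$, and set
\[
t:=\frac\delta2,\qquad\theta:=1-\frac t2,\qquad r:=\frac\theta{1-t}>1.
\]

\emph{Step 1: two regularizations.} By the Rubio de Francia algorithm for $M_X$ on $X^\theta$, every nonzero $\tilde a\in X$ has a majorant $a$ with
\[
\|a\|_X\leq4\|\tilde a\|_X,\qquad[a^\theta]_{A_1(X)}\lesssim1.
\]
Since $a^\theta\in A_1$ and $t/\theta\leq\delta$, Lemma~\ref{lem:basic}(c) gives $[Y_{a^t}]_{\Asp}\lesssim1$. By the Rubio de Francia algorithm for $M$ on $Y_{a^t}$, every nonzero $\widetilde F\in Y$ has a majorant $F$ with
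\[
\|F\|_Y\leq2\|\widetilde F\|_Y,\qquad[F/a^t]_1\lesssim1.
\]
For such a pair, write $a/F=a^{1-t}/(F/a^t)$. As $(1-t)r=\theta$, we obtain
\begin{equation}\label{eq:quotient}
\|(a/F)^r\|_{X_Q}\lesssim\frac{\inf_Qa^\theta}{\inf_Q(F/a^t)^r}\lesssim\frac{\av{a^\theta}_{0,Q}}{\av{F/a^t}_{0,Q}^r}=\av{a/F}_{0,Q}^r.
\end{equation}
All of this holds equally for $X'$ and $Y'$.

\emph{Step 2: alternating factorizations.} Let $\xi$ be a small positive multiple of $M\ind_{(0,1)^d}$ that has norm at most $1$ in $X$, $X'$, $Y$, and $Y'$. Put $F_0=G_0=\xi$. Suppose that $\|F_{k-1}\|_Y,\|G_{k-1}\|_{Y'}\leq8$, and proceed as follows.
\begin{itemize}
\item By Lozanovskii's theorem, write $F_{k-1}G_{k-1}=64\,\tilde a\tilde b$ with $\|\tilde a\|_X,\|\tilde b\|_{X'}\leq2$. Let $a_k\in X$ and $b_k\in X'$ be the majorants of $\tilde a+\xi$ and $\tilde b+\xi$ from Step 1. Their norms are at most $12$.
\item Write $a_kb_k=144\,\widetilde F\widetilde G$ with $\|\widetilde F\|_Y,\|\widetilde G\|_{Y'}\leq2$. Let $F_k\in Y$ be the majorant of $\widetilde F+|f|+\xi$ adapted to $a_k$, and $G_k\in Y'$ the majorant of $\widetilde G+|g|+\xi$ adapted to $b_k$. Their norms are at most $8$.
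\end{itemize}
By \eqref{eq:quotient}, the weights $u=u_k:=a_k/F_k$ and $v=v_k:=G_k/b_k$ satisfy, uniformly in $k$ and $Q$,
\begin{equation}\label{eq:four}
\begin{aligned}
\|fu\|_X&\leq12,&\qquad\|u^r\|_{X_Q}&\lesssim\av u_{0,Q}^r,\\
\|g/v\|_{X'}&\leq12,&\qquad\|v^{-r}\|_{X'_Q}&\lesssim\av v_{0,Q}^{-r}.
\end{aligned}
\end{equation}
Moreover, $F_{k-1}G_{k-1}/64\leq a_kb_k\leq144F_kG_k$, so that
\begin{equation}\label{eq:telescope}
-\log144\leq\log v_k-\log u_k\leq\log64+\log(F_kG_k)-\log(F_{k-1}G_{k-1}).
\end{equation}

\emph{Step 3: averaging.} The functions $a_k,b_k,F_k,G_k$ are bounded in $L^1_{\mathrm{loc}}$ and are at least $\xi$. Hence their logarithms are bounded in $L^2_{\mathrm{loc}}$. Let $(\log u,\log v)$ be a weak subsequential limit of the means
\[
\frac1N\sum_{k=1}^N(\log u_k,\log v_k).
\]
The last two terms of \eqref{eq:telescope} telescope, and $N^{-1}\log(F_NG_N/\xi^2)\to0$ in $L^2_{\mathrm{loc}}$. Therefore $u\eqsim v$.

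By H\"older's inequality, the set of pairs $(\log u,\log v)$ satisfying \eqref{eq:four} with fixed constants is convex. By Fatou's lemma it is closed under convergence in $L^2_{\mathrm{loc}}$ and a.e. Mazur's lemma now shows that the limit satisfies \eqref{eq:four}. Thus $w:=u$ satisfies
\[
\|f\|_{X_w}\lesssim1,\qquad\|g\|_{(X_w)'}\lesssim1,\qquad\sup_Q\|w^r\|_{X_Q}\|w^{-r}\|_{X'_Q}\lesssim1.
\]
Proposition~\ref{prop:bump}(b) gives $[X_w]_{\Asp}\lesssim1$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(iii)]
Statement (i) is symmetric in $X$ and $X'$, so it suffices to treat $M_X$. Fix $0<\theta<1$, on which constants may depend, and write $Nf:=M_X(|f|^\theta)^{1/\theta}$. We must show that $N:X\to X$.

\emph{Step 1: good factorizations.} We claim that for every $U_0\geq0$ with $\int U_0=2$ there are weights $a,b$ with
\begin{equation}\label{eq:goodfactor}
ab\geq U_0,\qquad\|a\|_X\lesssim1,\qquad\|b\|_{X'}\lesssim1,\qquad\|Na\|_X\lesssim1.
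\end{equation}
Choose $0<t<\frac12$ with $\rho't\theta/(1-\theta)\leq1-t$, where $\rho$ is given by Lemma~\ref{lem:basic} for $X$. The Rubio de Francia algorithm in $L^{1/(1-t)}$ gives $U\geq U_0$ with $\int U\eqsim1$ and $[U^{1-t}]_1\lesssim1$. The weight $v:=U^{1/2-t}$ satisfies $[v]_2\lesssim1$, and
\[
\|U^t\|_{L^2_v}\|U^{1-t}\|_{L^2_{1/v}}=\int U.
\]
Apply (i) with $\Theta(x)=x$, $f=U^t$, $g=U^{1-t}$, and an $h$ whose norm equals the infimum below. This gives
\[
\inf_{w:\,X_w\in\Asp}[X_w]_{\Asp}\|U^t\|_{X_w}\|U^{1-t}\|_{(X_w)'}\lesssim1.
\]
The product of the last two factors is at least $\int U\geq2$. Hence, after multiplying by a constant, some $w$ satisfies $[X_w]_{\Asp}\lesssim1$, while $a:=U^tw$ and $b:=U^{1-t}/w$ have norms $\lesssim1$ in $X$ and $X'$.

By Lemma~\ref{lem:basic}(a) and the choice of $t$, we have $\|U^{t\theta/(1-\theta)}\|_{X_Q}\lesssim\inf_QU^{t\theta/(1-\theta)}$. H\"older's inequality and \eqref{eq:RH} now give
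\[
\|a^\theta\|_{X_Q}\leq\|w\|_{X_Q}^\theta\|U^{t\theta/(1-\theta)}\|_{X_Q}^{1-\theta}\lesssim\av w_{0,Q}^\theta\inf_QU^{t\theta}\leq\av a_{0,Q}^\theta\leq\av a_Q^\theta.
\]
So $Na\lesssim Ma$, which proves \eqref{eq:goodfactor}.

\emph{Step 2: arbitrary functions.} Let $f,g\geq0$ with $\|f\|_X,\|g\|_{X'}\leq1$. The supremum defining $Nf$ can be taken over countably many cubes. By monotone convergence, it therefore suffices to bound
\[
\Sigma:=\sum_i\Sigma_i,\qquad\Sigma_i:=\|f^\theta\|_{X_{Q_i}}^{1/\theta}\int_{E_i}g,
\]
for finitely many cubes $Q_i$ and pairwise disjoint sets $E_i\subseteq Q_i$. We may assume that each $\Sigma_i>0$. Choose $h_i\geq0$ supported in $Q_i$ with
\[
\|h_i\|_{X'}\leq\|\ind_{Q_i}\|_X^{-1},\qquad\int f^\theta h_i\geq\tfrac12\|f^\theta\|_{X_{Q_i}}.
\]
Let $\mu_i$ and $\nu_i$ be the probability densities proportional to $f^\theta h_i$ and $g\ind_{E_i}$. Take $a,b$ as in \eqref{eq:goodfactor} for
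\[
U_0:=\sum_i\frac{\Sigma_i}\Sigma(\mu_i+\nu_i).
\]
For a sufficiently large $L\eqsim1$, the set $D:=\{f>La\}\cup\{g>Lb\}$ satisfies
\[
\int_DU_0\leq\int_Dab\leq\frac1L\int(fb+ag)\leq\frac14.
\]
By Chebyshev's inequality, the indices $i$ with $\int_D(\mu_i+\nu_i)\leq\frac12$ contribute at least $\Sigma/2$ to $\Sigma$. For these indices,
\[
\|f^\theta\|_{X_{Q_i}}\leq4\int_{D^c}f^\theta h_i\leq4L^\theta\|a^\theta\|_{X_{Q_i}},\qquad\int_{E_i}g\leq2L\int_{E_i}b.
\]
We conclude that $\Sigma\lesssim\int(Na)\,b\lesssim1$.
\end{proof}

\section{Examples of classes of spaces}\label{sec:examples}
\subsection{A test on subcubes}
\begin{proposition}\label{prop:subcube}
Let $X\in\Asp$ satisfy the statements of Theorem~\ref{thm:A} or those of Theorem~\ref{thm:B}, and let $\gamma>0$. Then for all sparse $\mc S$, all $n\geq1$, and all cubes $R_Q\subseteq Q$ with $\ell(R_Q)=2^{-n}\ell(Q)$,
\begin{equation}\label{eq:subcube}
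\Big\|\sum_{Q\in\mc S}\lambda_Q\frac{\ind_{R_Q}}{\|\ind_{R_Q}\|_X}\Big\|_X\lesssim_\gamma2^{\gamma n}\Big\|\sum_{Q\in\mc S}\lambda_Q\frac{\ind_Q}{\|\ind_Q\|_X}\Big\|_X.
\end{equation}
The same holds for $X'$.
\end{proposition}

\begin{proof}
In the case of Theorem~\ref{thm:B}, use Proposition~\ref{prop:bump}(a) with $d/r'\leq\gamma$ and the bound $\|\ind_{R_Q}\|_{X_Q}\gtrsim2^{-nd}$.

In the case of Theorem~\ref{thm:A}, it suffices to find an $\varepsilon=\varepsilon(\gamma)$ with
\begin{equation}\label{eq:chain}
\|\ind_R\|_{X_Q,\varepsilon}\lesssim_\gamma2^{\gamma n}\|\ind_R\|_{X_Q},\qquad R=R_Q.
\end{equation}
We may assume that $\gamma<d\delta$, with $\delta$ as in Lemma~\ref{lem:basic}. Put
\[
R_k:=2^kR,\qquad b_k:=2^{\gamma k}\frac{\|\ind_R\|_X}{\|\ind_{R_k}\|_X},\qquad W:=\sum_{k\geq0}b_k\ind_{R_k}\geq\ind_R.
\]
Lemma~\ref{lem:basic}(a) gives $b_{j-1}\lesssim b_j$ and $\sum_{k\geq j}b_k\lesssim_\gamma b_j$.

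Given a cube $P$, let $j$ be minimal with $P\subseteq R_j$. Then $\inf_PW\geq b_j$, and the terms with $k\geq j-1$ add up to at most a constant times $b_j$. If $j\geq2$ and $P$ meets $R_{j-2}$, then $\ell(P)\geq\ell(R_j)/8$. In that case the remaining terms satisfy
\[
\sum_{k\leq j-2}b_k\|\ind_{R_k}\|_{X_P}\lesssim\sum_{k\leq j-2}2^{\gamma k}\frac{\|\ind_R\|_X}{\|\ind_{R_j}\|_X}\lesssim_\gamma b_j.
\]
Hence $[W]_{A_1(X)}\leq K$ for some $K$ depending only on $\gamma$, $d$, and $X$. For $\varepsilon=(2K)^{-1}$ we get $\|\ind_R\|_{X_Q,\varepsilon}\leq2\|W\|_{X_Q}\leq2K\inf_QW$. Since $R_{n-1}$ does not cover $Q$, we have $\inf_QW\leq\sum_{k\geq n}b_k\lesssim_\gamma b_n$. This proves \eqref{eq:chain}, as $\|\ind_{R_n}\|_X\eqsim\|\ind_Q\|_X$.
\end{proof}

\subsection{Rearrangement-invariant spaces}
For $0<\tau\leq1$ let $D_\tau f(x):=f(\tau^{-1/d}x)$. We use the following facts from \cite[Chapters~2 and~3]{BS88}. For every $q>q_X$,
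\[
\tau^{1/q_X}\leq\|D_\tau\|_{X\to X}\lesssim_q\tau^{1/q}.
\]
Moreover, $q_{X'}=(p_X)'$, the fundamental function of $X'$ is $t/\varphi(t)$, and averaging over a grid is a contraction on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For (a), suppose that \eqref{eq:subcube} holds for $X$ and $X'$, and let $\tau=2^{-nd}$. Let $f,g\geq0$ be compactly supported and constant on the cubes of a common dyadic grid, each of measure $t$. Shrinking every cube by the factor $2^{-n}$ turns $f$ into a function equimeasurable with $D_\tau f$. Hence
\[
\|D_\tau f\|_X\lesssim2^{\gamma n}\frac{\varphi(\tau t)}{\varphi(t)}\|f\|_X,\qquad\|D_\tau g\|_{X'}\lesssim2^{\gamma n}\tau\frac{\varphi(t)}{\varphi(\tau t)}\|g\|_{X'}.
\]
The product of these bounds does not involve $t$. By averaging over finer and finer grids and using Fatou's lemma, it extends to all $f\in X$ and $g\in X'$. Therefore
\[
\tau^{1/q_X+1-1/p_X}\leq\|D_\tau\|_{X\to X}\|D_\tau\|_{X'\to X'}\lesssim_\gamma2^{2\gamma n}\tau.
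\]
Letting $n\to\infty$ and then $\gamma\to0$ gives $q_X\leq p_X$. So (a) follows from Proposition~\ref{prop:subcube}.

For (b), we have $\|\ind_E\|_{X_Q}\lesssim_q(|E|/|Q|)^{1/q}$ for $E\subseteq Q$ and every $q>p$, and similarly for $X'$. Summing over level sets and using duality gives
\begin{equation}\label{eq:sandwich}
\av f_{q_0,Q}\lesssim\|f\|_{X_Q}\lesssim\av f_{q_1,Q}\qquad\text{for all }1<q_0<p<q_1<\infty.
\end{equation}
The same holds for $X'$ with $p'$ in place of $p$. The Boyd indices of $X^\theta$ equal $p/\theta$. So for $p<q_1<p/\theta$, the operator $f\mapsto M(|f|^{q_1})^{1/q_1}$ is bounded on $X^\theta$ by Boyd's interpolation theorem. It dominates $M_X$, and the same argument applies to $X'$. Thus Theorem~\ref{thm:B}(iii) holds. By \eqref{eq:sandwich} and the reverse H\"older inequality, $X_{w^r}\in A$ for some $r>1$ if and only if $w\in A_p$. Now apply \eqref{eq:open}.

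For (c), by Theorem~\ref{thm:A}(iii), part (b), and symmetry, it suffices to show that every $W\in A_1(X)$ belongs to $A_p$. Constants may depend on $[W]_{A_1(X)}$. Both indices of regular variation equal $1/p$, because $p_X=q_X=p$. So for every $n$ there is a compact interval $I_n\subseteq(0,\infty)$ such that
\begin{equation}\label{eq:regvar}
\tau^{1/p}\lesssim\frac{\varphi(\tau t)}{\varphi(t)}+4^{-n},\qquad0\leq\tau\leq1,\quad t\notin I_n,
\end{equation}
with a constant independent of $n$.

For a cube $Q$, put $m(Q):=\av W_Q^p|Q|$. For $k\geq1$, let $\Omega_k$ be the union of the Calder\'on-Zygmund cubes of $W$ in $Q$ at height $2^k\av W_Q$. Since $W\in A_1$, we have $W\gtrsim2^k\av W_Q$ on $\Omega_k$. By $s$-concavity,
\[
\sum_{k=1}^n\big(2^k\varphi(|\Omega_k|)\big)^s\lesssim\big(\|W\ind_Q\|_X/\av W_Q\big)^s\lesssim\varphi(|Q|)^s.
\]
If $|Q|\notin I_n$, then by \eqref{eq:regvar} some $k\leq n$ satisfies $2^k(|\Omega_k|/|Q|)^{1/p}\lesssim n^{-1/s}+2^{-n}$. We fix $n$ so large that the cubes $Q'$ of this $\Omega_k$ satisfy $\sum_{Q'}m(Q')\leq\frac12m(Q)$, and call them the children of $Q$.

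If $|Q|\in I_n$, the children are instead the cubes of $\Omega_{k_0}$, where $k_0$ is fixed so that $2^{-k_0}\max I_n<\min I_n$. Then $\sum_{Q'}m(Q')\lesssim m(Q)$, and no descendant of $Q$ has its measure in $I_n$.

In both cases the children cover at most half of $Q$, and the integral of $W^p$ over the rest of $Q$ is $\lesssim m(Q)$. We iterate this selection. The second case occurs at most once along each branch, so the sum of $m$ over the whole tree is $\lesssim m(Q)$. Thus $\av W_{p,Q}\lesssim\av W_Q\lesssim\inf_QW$, and $W\in A_p$.
\end{proof}

The last argument is a Gehring-type lemma. For earlier lemmas of this kind beyond Lebesgue norms, see \cite{BMR99}.

\subsection{Orlicz and Lorentz spaces}
Conjecture~5.14 of \cite{Ni26} concerns generalized $\Phi$-functions $\phi$ that satisfy the conditions $(A0)$--$(A2)$ and whose conjugate satisfies $\Delta_2$. It asserts that $L^\phi_w\in A$ implies $M:L^\phi_w\to L^\phi_w$. Question~5.15 there asks whether $(A0)$--$(A2)$ imply $L^\phi\in\mc G$.

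\begin{corollary}
Let $1<p<q<\infty$ and $\phi(t):=t^p+t^q$. There is a weight $w$ with $L^\phi_w\in A$ for which $M$ is unbounded on $L^\phi_w$. Moreover, $L^\phi\notin\mc G$.
\end{corollary}

\begin{proof}
The space $L^\phi=L^p\cap L^q$ has Boyd indices $p$ and $q$, and all its weighted versions are $q$-concave. The first claim follows from Theorem~\ref{thm:C}(a) and the last assertion of Theorem~\ref{thm:known}. Property $\mc G$ is self-dual and implies \eqref{eq:subcube} for pairwise disjoint cubes. Only such cubes were used in the proof of Theorem~\ref{thm:C}(a), so the second claim follows.
\end{proof}

This $\phi$ does not depend on $x$, so it satisfies $(A0)$--$(A2)$, and $\phi^*$ satisfies $\Delta_2$. Hence the conjecture is false, and the answer to the question is no.

\begin{example}\label{ex:lorentz}
Theorem~\ref{thm:C}(c) applies to $L^{p,q}$ for $1<p,q<\infty$. Thus $L^{p,q}_w\in A$, the bound $M:L^{p,q}_w\to L^{p,q}_w$, and $w\in A_p$ are all equivalent.

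Part (c) fails without the concavity assumption. For $X=L^{p,\infty}$, the weight $w(x)=|x|^{-d/p}$ belongs to $A_1(X)$ but not to $A_p$; see also \cite{WZ26}. So $L^{p,\infty}$ satisfies the statements of Theorem~\ref{thm:B} but not those of Theorem~\ref{thm:A}.
\end{example}

\subsection{Mixed-norm and variable Lebesgue spaces}
\begin{example}
Let $X=L^p_x(L^q_y)$ over $\R^2$ with $1<p,q<\infty$. Stack $2^n$ unit squares $Q$ in a vertical column, and choose subsquares $R_Q$ of side $2^{-n}$ with pairwise disjoint projections onto the $x$-axis. With $\lambda_Q=1$, \eqref{eq:subcube} reads $2^{n/p}\lesssim_\gamma2^{\gamma n}2^{n/q}$, which forces $p\geq q$. The same test in $X'$ forces $p\leq q$. So $X$ is a solution of \eqref{P} or of \eqref{Q} if and only if $p=q$.
\end{example}

\begin{example}
Let $p(\cdot)$ be globally $\log$-H\"older continuous with $1<p_-\leq p_+<\infty$. Then $M_{L^{p(\cdot)}}$ is bounded on $L^{p(\cdot)/\theta}$ for every $0<\theta<1$, see \cite[Section~7.3]{DHHR11}, and the same is true for $p'(\cdot)$. So Theorem~\ref{thm:B} applies. An operator that is bounded on $L^{p(\cdot)}_w$ for every $w\in A_{p(\cdot)}$, with norm controlled by an increasing function of $[L^{p(\cdot)}_w]_A$, is therefore bounded on $L^q_v$ for all $1<q<\infty$ and $v\in A_q$. This is a converse to the extrapolation theorem of \cite{CW17}.
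\end{example}

By \eqref{eq:open}, every solution of \eqref{Q} solves \eqref{P} up to an arbitrarily small power of the weight. Example~\ref{ex:lorentz} shows that this loss cannot be removed. We do not know whether there is an implication in the other direction.

\begin{question}
Do the statements of Theorem~\ref{thm:A} imply those of Theorem~\ref{thm:B}?
\end{question}

By Theorem~\ref{thm:C}, the answer is yes for rearrangement-invariant spaces.

\end{document}
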